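\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\an}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}

\title{On the $a$-number of the GK maximal function field and of its generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every characteristic, the $a$-number of the Giulietti--Korchm\'aros function field and of the maximal function fields of Garcia--G\"uneri--Stichtenoth, Beelen--Montanucci and Ma--Wang. The answers are closed formulas. They show that the two generalizations of the GK function field over $\F_{q^{2n}}$, whose Jacobians are isogenous, have different $a$-numbers for every $q$ and every odd $n\ge5$. Hence these Jacobians are not isomorphic, even without their polarizations.
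\end{abstract}

\noindent
AMS: 11G20, 14H40, 14G17

\section{Introduction}

Let $F$ be a function field of genus $g$ over a finite field $\F_{\ell^2}$ of characteristic $p$. One calls $F$ maximal if it has $\ell^2+1+2g\ell$ rational places, the largest number allowed by the Hasse--Weil theorem. Its Jacobian is then isogenous to the $g$-th power of a supersingular elliptic curve. Thus the zeta function, the Newton polygon and the $p$-rank cannot distinguish two maximal function fields with the same genus and constant field. The first finer invariant is the $a$-number $\an(F)$, the dimension of the kernel of the Cartier operator on the regular differentials of $F$. It depends only on the $p$-torsion group scheme of the Jacobian; see \cite[5.2.8]{LO}.

For the Hermitian function field, Gross \cite{Gr} obtained the value $(p-1)\ell(\ell+p)/(4p)$, and Pries and Weir \cite{PW} found the whole $p$-torsion group scheme. The $a$-number of the Suzuki function field was computed in \cite{FGMPW}, and those of families of Fermat and Hurwitz curves in \cite{MS}.

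The first maximal function fields shown not to be subfields of the Hermitian one were the GK function fields over $\F_{q^6}$, $q>2$, of Giulietti and Korchm\'aros \cite{GK}. They have two generalizations to $\F_{q^{2n}}$ for odd $n$: the GGS function fields \cite{GGS} and the BM function fields \cite{BM}. These have equal genera, but are not isomorphic for $n\ge5$ \cite{BM}. Recently Ma and Wang \cite{MW} wrote the BM function fields as Kummer extensions of a rational function field and extended the family to even $n$. The closest earlier work on $a$-numbers is by Almeida Filho, Tafazolian and Vieira \cite{ATV}. They use semigroups and Riemann--Roch spaces to treat covers in characteristic two, among them the GK and GGS function fields. In that characteristic the kernel of the Cartier operator can be identified with a single Riemann--Roch space. For odd $p$ this description is not available, and to our knowledge no formula was known even for the GK function field.

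In this article we compute the $a$-number of all these function fields for every prime power $q$; see Theorems \ref{thm:X} and \ref{thm:G}. For the GK function field it equals
$$\frac{(p-1)q^2\bigl(3q^3-(p+1)q^2+3(p-1)q+p+4\bigr)}{12p}+R,$$
where
\begin{equation}\label{eq:R}
R:=\frac{(p-1)(2p-1)\,q\,\bigl((3p^2-3p+4)q^2-10p^2\bigr)}{180p^2}.
\end{equation}
We split the regular differentials into eigenspaces for a cyclic group, a standard method for which we refer to \cite{Bo,El}. The main step is Theorem \ref{thm:degrees}, which gives the dimension of the kernel of the Cartier operator on each eigenspace. In Corollary \ref{cor:compare} we deduce that for $n\ge5$ every isogeny between the GGS and BM Jacobians has degree divisible by $p$. We do not determine the full $p$-torsion group schemes.

\section{The function fields $X_n$ and $G_n$ and their regular differentials}

We fix a prime $p$, a power $q$ of $p$ and an algebraic closure $\K$ of $\F_p$. Since the $a$-number is unchanged by constant field extensions, we work over $\K$. We put
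$$Q:=q/p,\qquad L:=Q(q-1),\qquad \sigma:=p(p-1)/2,\qquad x_+:=\max(x,0).$$
For an integer $k$ let $\tau(k):=k(k+1)/2$ if $k\ge0$ and $\tau(k):=0$ otherwise. In $\K[u]$ define
$$A:=u^q-u,\qquad B:=1+A^{q-1}.$$
Then $AB=u^{q^2}-u$, so $A$ and $B$ are coprime and have simple zeros. Note that $\deg B=pL$.

For $n\ge2$ and $N:=q^n+1$ we consider function fields $\K(u,z)$ with
\begin{equation}\label{eq:kummer}
z^N=AB^r.
\end{equation}
We denote by $X_n$ the one with $r=(q^{n-1}-1)/(q-1)$. By \cite[Theorem A and Section 2]{MW} it has a maximal model over $\F_{q^{2n}}$. It is the Hermitian function field for $n=2$, the GK function field for $n=3$, and the BM function field for odd $n\ge5$. Its genus is $(q^2-1)q^n/2$ for even $n$ and $\bigl((q^2-1)q^n-q^2(q-1)\bigr)/2$ for odd $n$.

For odd $n$ let $m:=N/(q+1)$. The GGS function field $G_n$ is defined by $x^q+x=y^{q+1}$ and $z^m=y^{q^2}-y$. Put $x=cu$ with $c^{q-1}=-1$. Then $y^{q+1}=-cA$ and $z^m=-yB$. After rescaling $z$, we see that $G_n$ is given by \eqref{eq:kummer} with $r=q+1$. In particular $G_3=X_3$.

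\begin{definition}
For $0\le a,b\le p-1$ and an integer $d$, let $\kappa_{a,b}(d)$ be the dimension of the space of all $f\in\K[u]$ with $\deg f<d$ such that $fA^aB^b\,du$ is exact. Other integer subscripts of $\kappa$ are to be reduced modulo $p$.
\end{definition}

For $1\le j\le N-1$ write
$$\alpha_j:=\frac jN,\qquad \beta_j:=\frac{jr}N-\Bigl\lfloor\frac{jr}N\Bigr\rfloor,\qquad d_j:=\lfloor q\alpha_j+pL\beta_j\rfloor .$$

\begin{theorem}\label{thm:reduction}
Let $F$ be $X_n$ or $G_n$. For $1\le j\le N-1$, let $J$ be the integer with $1\le J\le N-1$ and $pJ\equiv j\pmod N$. Put $a_j:=\lfloor p\alpha_J\rfloor=p\alpha_J-\alpha_j$ and $b_j:=\lfloor p\beta_J\rfloor=p\beta_J-\beta_j$. Then
$$\an(F)=\sum_{j=1}^{N-1}\kappa_{a_j,b_j}(d_j).$$
\end{theorem}

\begin{proof}
Put $\varphi_j:=B^{\lfloor jr/N\rfloor}z^{-j}$. The space of regular differentials is the direct sum of its eigenspaces under the Galois group of $F/\K(u)$. The invariant part is zero, and the $j$-th eigenspace consists of differentials $f\varphi_j\,du$ with $f\in\K(u)$.

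At a place of ramification index $e$ over $u=c$, such a differential has valuation $e({\rm ord}_cf+1-\gamma)-1$, where $\gamma$ is one of $0,\alpha_j,\beta_j$. As $0\le\gamma<1$, it is regular at all these places if and only if $f\in\K[u]$. Over $u=\infty$ its valuation is $e(q\alpha_j+pL\beta_j-\deg f-1)-1$. The degree of $AB^r$ is $q^n$ or $q^3$, hence prime to $N$, so $q\alpha_j+pL\beta_j$ is not an integer. Regularity over $u=\infty$ therefore means that $\deg f<d_j$.

Equation \eqref{eq:kummer} gives $\varphi_j=\varphi_J^pA^{a_j}B^{b_j}$. Thus the Cartier operator $\cC$ satisfies
$$\cC(f\varphi_j\,du)=\varphi_J\,\cC(fA^{a_j}B^{b_j}\,du).$$
The map $j\mapsto J$ is a bijection, and the kernel of $\cC$ consists of the exact differentials. The formula follows.
\end{proof}

\section{Some preliminary results on exact differentials of $\K(u)$}

For $0\le a,b\le p-1$ and $0\le i\le p-2$ we define $e_i=e_i(a,b)$ as follows. If $a\ge b$, then
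$$e_i:=\begin{cases}0,& i\le p-2-a,\\ b+1,& p-1-a\le i\le p-2-b,\\ q-a+b,& p-1-b\le i.\end{cases}$$
If $a<b$, then
$$e_i:=\begin{cases}b-a,& i\le p-2-b,\\ q-p+b,& p-1-b\le i\le p-2-a,\\ q,& p-1-a\le i.\end{cases}$$
We call the index $i$ \emph{low} if $i\le p-2-b$ and \emph{high} otherwise. The following facts are read off from the definition.

\begin{lemma}\label{lem:e}
\begin{enumerate}
\item We have $\sum_ie_i=a+(q-1)b$. Moreover $e_i\le p-1$ for low $i$, and $e_i\ge1$ for high $i$.
\item The involution $(a,b,i)\mapsto(p-1-a,\,p-1-b,\,p-2-i)$ exchanges low and high indices and replaces $e_i$ by $q-e_i$.
\item Let $0\le h\le p-2$. Low indices with $e_i=h+1$ occur only for the pairs with $a>b=h$, which have $1,2,\dots,p-1-h$ of them, and for the pairs with $b=a+h+1$, which have $0,1,\dots,p-2-h$ of them. Their total number is $(p-1-h)^2$.
\end{enumerate}
\end{lemma}

By the third item, the sum of $e_i$ over all pairs $(a,b)$ and all low $i$ is
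\begin{equation}\label{eq:sume}
\sum_{h=0}^{p-2}(h+1)(p-1-h)^2=\frac{\sigma p(p+1)}6 .
\end{equation}
The constant \eqref{eq:R} will arise from the identity
\begin{equation}\label{eq:sumR}
\sum_{h=0}^{p-2}(p-1-h)^2\sum_{k=Qh}^{Qh+Q-1}\tau(k)=\sum_{l=1}^{p-1}(2p-2l-1)\binom{Ql+1}3=\frac R2 ,
\end{equation}
whose first equality is summation by parts.

For $P\in\K[Y]$ of degree less than $p$, write $P=\sum_{k=0}^{p-1}[P]_k(Y+1)^k$. The subscript of $[P]_k$ is read modulo $p$.

\begin{lemma}\label{lem:interp}
Let $i,l\ge0$ with $i+l\le p-1$, and let $0\le k\le i+1$. Then there is a polynomial $P=Y^i+c_1Y^{i+1}+\dots+c_lY^{i+l}$ with $[P]_k=\dots=[P]_{k+l-1}=0$.
\end{lemma}

\begin{proof}
There are $l$ linear equations in $l$ unknowns. So it suffices to show that a linear combination $P$ of $Y^{i+1},\dots,Y^{i+l}$ satisfying the equations is zero. Its $k$-th derivative is divisible by $(Y+1)^l$, and equals $Y^{i+1-k}$ times a polynomial of degree less than $l$. Hence this derivative vanishes. All exponents in $P$ lie between $k$ and $p-1$, so $P=0$.
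\end{proof}

\begin{lemma}\label{lem:exist}
For each $a,b,i$ there is $f\in\K[u]$ of degree $i+qe_i$ such that $fA^aB^b\,du$ is exact.
\end{lemma}

\begin{proof}
Three of the six cases are direct.
\begin{itemize}
\item If $a\ge b$ and $i\le p-2-a$, take $f=u^i$. Then $fA^aB^b=u^i(u^q-u)^{a-b}(u^{q^2}-u)^b$ is a $\K[u^p]$-linear combination of $1,u,\dots,u^{p-2}$, hence a derivative.
\item If $a<b$ and $i\le p-2-b$, take $f=u^iA^{b-a}$. The same argument applies to $fA^aB^b=u^i(u^{q^2}-u)^b$.
\item If $a<b$ and $i\ge p-1-a$, take $f=(i+1)u^iAB+u^{i+1}\bigl((b-a)B-b-1\bigr)$. It has degree $i+q^2$. Since $A'=-1$ and $AB'=B-1$, we have $fA^aB^b=(u^{i+1}A^{a+1}B^{b+1})'$.
\end{itemize}

For the other cases put $t:=u/A$, so that $t+1=u^q/A$. If $\deg P<p$, then
$$A^sP(t)\,du=-\sum_{k=0}^{p-1}[P]_k\,u^{qk}A^{s-k}\,dA,$$
and this is exact when $[P]_{s+1}=0$. If moreover $\deg P\le s$ and $Y^i$ is the lowest power occurring in $P$, then $A^sP(t)$ is a polynomial in $u$ of degree $i+q(s-i)$. We look for $f$ of the form
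$$f=A^{s+q-1}P_1(t)+A^sP_0(t).$$
Expanding $B^b=(1+A^{q-1})^b$ shows that $fA^aB^b\,du$ is exact provided that
\begin{equation}\label{eq:system}
\binom bl[P_0]_{s+a+1-l}+\binom b{l-1}[P_1]_{s+a+1-l}=0\qquad\text{for }0\le l\le b+1 .
\end{equation}
Here $\binom bl\ne0$ in $\K$ for $0\le l\le b$.
\begin{itemize}
\item Let $a\ge b$ and $p-1-a\le i\le p-2-b$. Take $s=i+b+1$ and $P_1=0$. Then \eqref{eq:system} asks that the $b+1$ consecutive coefficients $[P_0]_k$ starting at $k=i+a+2-p$ vanish. Lemma \ref{lem:interp} gives such a $P_0$ of degree at most $s$ with lowest term $Y^i$. Then $\deg f=i+q(b+1)$.

\item Let $a\ge b$ and $i\ge p-1-b$. Take $s=i+1-a+b$, $P_1=Y^i$ and $\deg P_0\le k:=i+b+1-p$. Note that $0\le k\le\min(i,s,b-1)$. The equation for $l=0$ reads $[P_0]_{k+1}=0$ and holds. The equations for $1\le l\le k+1$ define $[P_0]_k,\dots,[P_0]_0$. For $k+2\le l\le b+1$ the subscripts are $p-1,\dots,i+1$, so both terms vanish. As $s<q-a+b$, we get $\deg f=i+q(q-a+b)$.

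\item Let $a<b$ and $p-1-b\le i\le p-2-a$. Take $s=i+b+1-p$, so that $0\le s\le\min(i,b-a-1)$, and $\deg P_0\le s$. By Lemma \ref{lem:interp} choose $P_1$ of degree at most $i+a$, with lowest term $Y^i$, such that $[P_1]_{s+1}=\dots=[P_1]_{s+a}=0$. Then the equations for $0\le l\le a$ hold. Those for $a+1\le l\le a+s+1$ define $[P_0]_s,\dots,[P_0]_0$. For the remaining $l$ the subscripts are $p-1,\dots,i+a+1$, so both terms vanish. As $s<b$, we get $\deg f=i+q(q-p+b)$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:degrees}
The degrees of the nonzero $f\in\K[u]$ for which $fA^aB^b\,du$ is exact are precisely the integers $i+qe_i+pk$ with $0\le i\le p-2$ and $k\ge0$. Consequently
$$\kappa_{a,b}(d)=\sum_{i=0}^{p-2}\left\lceil\frac{d-i-qe_i}p\right\rceil_+ .$$
\end{theorem}

\begin{proof}
The listed integers are distinct. They all occur, as one sees by multiplying the polynomials of Lemma \ref{lem:exist} by powers of $u^p$.

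Define the semilinear map $\Psi:\K[u]\to\K[u]$ by $\cC(fA^aB^b\,du)=\Psi(f)\,du$. Its image is an ideal, because $\Psi(f_1^pf_2)=f_1\Psi(f_2)$. For $c\in\K$, the order $\mu$ of $A^aB^b$ at $c$ is at most $p-1$, and $\Psi\bigl((u-c)^{p-1-\mu}\bigr)$ does not vanish at $c$. Hence $\Psi$ is surjective.

By Lemma \ref{lem:e} we have $\deg A^aB^b=pE$ with $E:=Q\sum_ie_i$. Therefore $\Psi$ maps the polynomials of degree less than $pk$ into those of degree less than $k+E$, and $\Psi(u^{pl+p-1})$ has degree exactly $l+E$. Since $1,u,\dots,u^{E-1}$ have preimages, this restricted map is surjective for large $k$. Thus $\kappa_{a,b}(pk)=(p-1)k-E=\sum_i(k-Qe_i)$ for large $k$. This is the number of listed integers below $pk$, so no other degree occurs.
\end{proof}

\section{The case of $X_n$: determination of the $a$-number}

Here $q+1+pLr=N$. We index the sum in Theorem \ref{thm:reduction} by $J$, and abbreviate $a=a_j$ and $b=b_j$. Put
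$$D:=(q+1)\alpha_J+pL\beta_J=J-pL\lfloor Jr/N\rfloor,\qquad \nu:=\lceil(q+1)\alpha_J\rceil,\qquad \xi:=\nu-Qa .$$
Then $1\le\xi\le Q+1$, and $D$ is the integer with $\nu\le D<\nu+pL$ and $D\equiv J\pmod{pL}$. From $b=\lfloor p\beta_J\rfloor$ we get $D=\nu+Lb+s$ with $0\le s<L$. Set $T:=\xi+s=D-Qa-Lb$. The number $(q+1)\alpha_j+pL\beta_j$ is also an integer, so
$$d_j=(q+1)\alpha_j+pL\beta_j-1=pT-a-1 .$$
By Theorem \ref{thm:degrees}, the contribution of $J$ to $\an(X_n)$ is
\begin{equation}\label{eq:contribution}
\sum_{i=0}^{p-2}(T-\theta_i)_+,\qquad\text{where}\quad\theta_i:=\begin{cases}Qe_i,&i\le p-2-a,\\ Qe_i+1,&i\ge p-1-a.\end{cases}
\end{equation}
It depends only on $a$, on $\xi$, and on $J$ modulo $pL$. Let $S(a,b,\xi)$ be the sum of \eqref{eq:contribution} over $\xi\le T<\xi+L$. For fixed $a$ and $\xi$, a full period of $pL$ consecutive values of $J$ contributes $\sum_bS(a,b,\xi)$.

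We will need two weights on the triples $(a,b,\xi)$. Both are equal to $1$ for $2\le\xi\le Q$. At the two ends they are given by the following table.
$$
{\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\xi=1&\xi=Q+1\\ \hline
\omega_1&1\text{ if }a\le b,\text{ else }0&1\text{ if }a\ge b,\text{ else }0\\
\omega_2&(p-a)/p&(a+1)/p
\end{array}}
$$
Define $V:=\sum\omega_1S$ and $W:=\sum\omega_2S$, the sums being over all triples.

\begin{lemma}\label{lem:VW}
We have
\begin{align*}
V&=\frac{(p-1)q(q^2-1)\bigl(3q^2-(p+1)q+3p\bigr)}{12p}+R,\\
W&=\frac{(p-1)q(q^2-1)\bigl(3q^2-(p+1)q+p-2\bigr)}{12p}+R\\
&\qquad+\frac{(p^2-1)q\bigl(2(p^2+1)q+5p^2\bigr)}{60p^2}.
\end{align*}
\end{lemma}

\begin{proof}
For low $i$ we have $\theta_i\le\xi+L$. Using $(T-\theta_i)_+=T-\theta_i+(\theta_i-T)_+$, we see that $i$ contributes $L\bigl(\xi+\frac{L-1}2-\theta_i\bigr)+\tau(\theta_i-\xi)$ to $S(a,b,\xi)$. For high $i$ we have $\theta_i\ge\xi-1$, and the contribution is $\tau(\xi+L-1-\theta_i)$.

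Extend the involution of Lemma \ref{lem:e} by $\xi\mapsto Q+2-\xi$. It preserves both weights and replaces $\theta_i$ by $Qq+1-\theta_i$. Hence it exchanges the two kinds of $\tau$-terms. For $\omega\in\{\omega_1,\omega_2\}$ we obtain $\sum\omega S=L(\Sigma_1-\Sigma_2)+2\Sigma_3$, where
$$\Sigma_1:=\sum\omega\cdot\Bigl(\xi+\frac{L-1}2\Bigr),\qquad\Sigma_2:=\sum\omega\,\theta_i,\qquad\Sigma_3:=\sum\omega\,\tau(\theta_i-\xi),$$
and these three sums run over all $(a,b,\xi)$ and all low $i$. By \eqref{eq:sume}, the sum of $\theta_i$ over all $(a,b)$ and all low $i$ is $\sigma(p+1)(q+2)/6$. Pairs with $a=b$ contribute nothing to it. For a fixed triple, the sum of $\tau(\theta_i-\xi)$ over low $i$ is
\begin{equation}\label{eq:tau}
\begin{cases}(a-b)\,\tau\bigl(Q(b+1)+1-\xi\bigr),&a\ge b,\\ (p-1-b)\,\tau\bigl(Q(b-a)-\xi\bigr),&a<b.\end{cases}
\end{equation}

Let $\omega=\omega_1$. For fixed $b$, the weighted sum of $\xi+\frac{L-1}2$ over $(a,\xi)$ is $\frac12(q+1)(Qq+1)+\frac12Q(p-1-2b)$. There are $p-1-b$ low indices. Together with \eqref{eq:sumR} and \eqref{eq:tau} this gives
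$$\Sigma_1=\frac{\sigma(q+1)(Qq+1)}2+\frac{\sigma Q(p+1)}6,\qquad\Sigma_2=\frac{\sigma Q(p+1)(q+2)}6,\qquad\Sigma_3=\frac R2 .$$
The formula for $V$ follows.

Let $\omega=\omega_2$. Each pair $(a,b)$ has total weight $(q+1)/p$. By symmetry, the weighted mean of $\xi$ for fixed $b$ is $(Q+2)/2$. Hence
$$\Sigma_1=\frac{\sigma(q+1)(Qq+1)}2,\qquad\Sigma_2=\frac{\sigma(q+1)(p+1)(q+2)}{6p}.$$
To find $\Sigma_3-R/2$ we sum \eqref{eq:tau} with weight $\omega_2-\omega_1$. For $a<b$ the term $(a,b,Q+1)$ cancels the term $(a+1,b,1)$, and the unmatched terms are zero. For $a>b$ the coefficient of $\tau(Qk)$, for $1\le k\le p-1$, is
$$\frac1p\sum_{a=k}^{p-1}\bigl((p-a)(a-k+1)-(p-1-a)(a-k)\bigr)=\frac{(p-k)^2}p .$$
Therefore
$$2\Sigma_3=R+\frac2p\sum_{k=1}^{p-1}(p-k)^2\tau(Qk)=R+\frac{Q^2(p^4-1)}{30}+\frac{q(p^2-1)}{12},$$
and the formula for $W$ follows.
\end{proof}

\begin{theorem}\label{thm:X}
Let $R$ be as in \eqref{eq:R} and $W$ as in Lemma \ref{lem:VW}. For even $n\ge2$,
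$$\an(X_n)=\frac{(p-1)q^2(q^2+p)}{4p}+\frac{q^{n-1}-q}{q^2-1}\,W .$$
For odd $n\ge3$,
$$\an(X_n)=\frac{(p-1)q^2\bigl(3q^3-(p+1)q^2+3(p-1)q+p+4\bigr)}{12p}+R+\frac{q^{n-1}-q^2}{q^2-1}\,W .$$
\end{theorem}

\begin{proof}
We first show that $\an(X_{n+2})=\an(X_n)+q^{n-1}W$ for $n\ge2$. A given pair $(a,\xi)$ occurs exactly when $J/N$ lies in a certain interval, which does not depend on $n$. This interval has length $\omega_2/(q+1)$, and its endpoints $\gamma$ are multiples of $1/(p(q+1))$. When $n$ is replaced by $n+2$, the number $N\gamma$ increases by $pL\cdot q^{n-1}(q+1)\gamma$, an integer multiple of $pL$. So the range of $J$ belonging to $(a,\xi)$ gains exactly $q^{n-1}\omega_2$ full periods. This proves the recursion, and it remains to treat $n=2$ and $n=3$.
\begin{itemize}
\item Let $n=2$. Then $r=1$, $a=b$ and $D=J$. For each $a$, the number $T=J-Qqa$ runs from $1$ to $Qq$, and \eqref{eq:contribution} equals $(p-1-a)T$. Thus $\an(X_2)=\sigma\tau(Qq)$, in agreement with \cite{Gr}.

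\item Let $n=3$, so that $m=pL+1$. The values of $J$ with a given $\nu$ are $(\nu-1)m+1,\dots,\nu m$, where $J=N$ is omitted. Along the first $pL$ of them, $D$ runs through $\nu,\dots,\nu+pL-1$ in this order. The value of $\lfloor p\alpha_J\rfloor$ changes from $a-1$ to $a$ just after $J=aq^3/p=Qam+aL$. This happens for $\nu=Qa+1$, just after the terms with $b<a$. Hence the $J$ not divisible by $m$ contribute $\sum\omega_1S=V$. The other values are $J=(Qa+\xi)m$ with $1\le\xi\le Q$. They have $b=0$ and $T=\xi$, and each contributes $(p-1-a)\xi$. Thus $\an(X_3)=V+\sigma\tau(Q)$, which is the stated value.\qedhere
\end{itemize}
\end{proof}

\section{The case of $G_n$: determination of the $a$-number}

Since $G_3=X_3$, we assume that $n\ge5$ is odd. We put $M:=q^{n-3}$. For $0\le v\le q$ let $\bar\kappa_v(d):=\sum_{b=0}^{p-1}\kappa_{b-v,b}(d)$. We introduce three numbers that do not depend on $n$:
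\begin{align*}
U_1&:=\sum_{v=0}^q\ \sum_{d=v}^{pL+v-1}\bar\kappa_v(d),\\
U_2&:=\sum_{v=0}^q\bigl(v\,\bar\kappa_v(v-1)+(q-v)\,\bar\kappa_v(pL+v)\bigr),\\
U_3&:=\sum_{0<x<v\le q}\kappa_{x-v,x}(v-1)+\sum_{0\le v\le x<q}\kappa_{x-v,x}(pL+v).
\end{align*}

\begin{proposition}\label{prop:G}
We have $\displaystyle\an(G_n)=\frac Mp\,U_1+\frac{M+q}{p(q+1)}\,U_2-U_3$.
\end{proposition}

\begin{proof}
Write $j=vm+s$ with $0\le v\le q$ and $0\le s<m$. Then $\beta_j=s/m$. Since $N\equiv m\equiv1\pmod p$, we have $a_j\equiv-j$ and $b_j\equiv-s$, and hence $a_j\equiv b_j-v\pmod p$. Moreover
$$d_j=\lfloor q^3j/N\rfloor-pLv=\lceil j/M\rceil-1-pLv .$$
The integer $\lambda:=(M-1)/(q+1)$ satisfies $\lambda\equiv-1\pmod p$ and $m=(pL+1)M-\lambda$. For fixed $v$, the values of $s$ therefore fall into three ranges.
\begin{itemize}
\item The first $v\lambda+1$ values have $d_j=v-1$. (For $v=0$ this is the omitted value $j=0$.) Their residues $b_j$ form $v(\lambda+1)/p$ complete systems modulo $p$, with $1,\dots,v-1$ removed.
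\item Next, each $d$ with $v\le d<pL+v$ occurs for $M$ consecutive values of $s$. These give $M/p$ complete systems.
\item The last $(q-v)\lambda$ values have $d_j=pL+v$. Read backwards, their residues $b_j$ are $0,1,2,\dots$. So they form $(q-v)(\lambda+1)/p$ complete systems, with $v,\dots,q-1$ removed.
\end{itemize}
As $\lambda+1=(M+q)/(q+1)$, the claim follows from Theorem \ref{thm:reduction}.
\end{proof}

\begin{lemma}\label{lem:U1}
We have
$$U_1=\frac{\sigma L\bigl(3q^3-(p-2)(q^2-q-1)\bigr)}6+pR-\frac{\sigma(p+1)(p-2)Q\bigl((2p-1)Q-5\bigr)}{30}.$$
\end{lemma}

\begin{proof}
Put $H(x):=\sum_{d\le x}\lceil d/p\rceil_+$, and note that
\begin{equation}\label{eq:H}
H(pk+x)=p\,\tau(k)+kx+x_+\qquad\text{for }k\ge0\text{ and }|x|<p .
\end{equation}
We apply Theorem \ref{thm:degrees} and sum first over $d$. Fix $(a,b,v,i)$ with $v\equiv b-a\pmod p$, and put $\delta:=i+qe_i$. A high index has $\delta\ge q$ and contributes $H(pL+v-1-\delta)$. For a low index we use $\lceil x/p\rceil_+=\lceil x/p\rceil+\lceil(1-p-x)/p\rceil_+$ and $\delta+1-p<pL$. Its contribution is
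$$L\Bigl(v-\delta+\frac{pL+p-2}2\Bigr)+H(\delta+1-p-v).$$
The involution of Lemma \ref{lem:e}, extended by $v\mapsto q-v$, exchanges the two kinds of $H$-terms. There are $\sigma$ pairs $(b,i)$ with $i$ low, and the mean of $i$ over them is $(p-2)/3$. Each pair $a\ne b$ occurs for $Q$ values of $v$. With \eqref{eq:sume} we obtain
$$U_1=\frac{\sigma L}6\bigl((q+1)(3q^2+p-2)-(p+1)q^2\bigr)+2Z,$$
where $Z$ is the sum of $H(\delta+1-p-v)$ over all $(a,b,v)$ and all low $i$.

Indices with $e_i=0$ do not contribute to $Z$. For a given pair $(a,b)$, number the low indices with $e_i=h+1$ increasingly by $y=0,1,\dots$. As $v$ varies, $\delta+1-p-v$ runs through the numbers $pk+y-h$ with $Qh\le k<Q(h+1)$. By Lemma \ref{lem:e}, each $(h,y)$ with $h+y\le p-2$ arises from $2p-3-2(h+y)$ pairs $(a,b)$. This multiplicity is symmetric in $h$ and $y$. We now use \eqref{eq:H} and \eqref{eq:sumR}, and group the terms according to $l=h+y+1$. For fixed $l$ we have $\sum(y-h)=0$, $\sum h(y-h)=-(l^3-l)/6$ and $\sum(y-h)_+=\lfloor l^2/4\rfloor$. Hence
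\begin{align*}
Z&=\frac{pR}2+\sum_{l=1}^{p-1}(2p-2l-1)\Bigl(Q\Bigl\lfloor\frac{l^2}4\Bigr\rfloor-Q^2\,\frac{l^3-l}6\Bigr)\\
&=\frac{pR}2+\sigma(p+1)(p-2)\Bigl(\frac Q{12}-\frac{(2p-1)Q^2}{60}\Bigr).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:U23}
We have
\begin{align*}
U_2&=\frac{\sigma Q}{36}\bigl(18q^2(q+1)-8p(2p-1)Q^2+3(3p^2-p+2)Q+p^2+p+6\bigr),\\
U_3&=\frac{\sigma Q}{18}\bigl(9Qq^2-(3p^2+2p-4)Q^2+6(2p-1)Q+2(p-5)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Let $0\le a,b\le p-1$ with $a\equiv b-v\pmod p$. If $v\ge1$, write $v=p(w-1)+c$ with $1\le c\le p$. Only indices with $e_i=0$ contribute to $\kappa_{a,b}(v-1)$, and Theorem \ref{thm:degrees} gives
\begin{equation}\label{eq:bottom}
\kappa_{a,b}(v-1)=w\,(c-1-b)_+ .
\end{equation}
If $v<q$, write $v=pw'+c'$ with $0\le c'<p$. The index $i$ contributes $(L+w'+\epsilon_i-Qe_i)_+$ to $\kappa_{a,b}(pL+v)$, where $\epsilon_i=1$ for $i<c'$ and $\epsilon_i=0$ otherwise. The expression in brackets can be negative only if $e_i=q$. This happens exactly when $a\le b$ and $i\ge p-1-a$, and the expression then equals $w'-Q$. By Lemma \ref{lem:e} we get
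\begin{equation}\label{eq:top}
\kappa_{a,b}(pL+v)=(p-1-b)L-Qa+(v-w')+\begin{cases}a(Q-w'),&a\le b,\\0,&a>b.\end{cases}
\end{equation}

Summing \eqref{eq:bottom} over $b$ gives $\bar\kappa_v(v-1)=w\binom c2$. Summing \eqref{eq:top} over $b$, and now writing $q-v=p(w-1)+c$ with $1\le c\le p$, gives $\bar\kappa_v(pL+v)=w\binom c2+\sigma(Qq-2w)+p(p-c)$. Therefore
$$U_2=\sum_{w=1}^Q\sum_{c=1}^p(pw-p+c)\bigl(wc(c-1)+\sigma(Qq-2w)+p(p-c)\bigr),$$
which is the stated polynomial.

By \eqref{eq:bottom}, the first sum in $U_3$ is
$$\sum_{w=1}^Q\sum_{c=1}^p\Bigl(w^2\binom c2-w(c-1)\Bigr)=\binom{p+1}3\sum_{w=1}^Qw^2-\sigma\tau(Q).$$
In the second sum, the four terms of \eqref{eq:top} contribute respectively
$$\frac{\sigma QL(3q-p+2)}6,\quad-\frac{\sigma Q^2(3q-p+2)}6,\quad\frac{\sigma Q(2pQ^2+3Q-1)}6,\quad\binom{p+1}3\sum_{w=1}^Qw^2 .$$
Adding these expressions gives the formula for $U_3$.
\end{proof}

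Combining Proposition \ref{prop:G} with the two lemmas, we have proved the following.

\begin{theorem}\label{thm:G}
For every prime power $q$ and every odd $n\ge5$, the $a$-number of the GGS function field is
$$\an(G_n)=\frac{q^{n-3}}p\,U_1+\frac{q^{n-3}+q}{p(q+1)}\,U_2-U_3,$$
with $U_1,U_2,U_3$ as given in Lemmas \ref{lem:U1} and \ref{lem:U23}.
\end{theorem}

\section{New $a$-numbers for maximal function fields}

For odd $n$, the maximal models of $X_n$ and $G_n$ have the same genus and hence the same zeta function. By Tate's theorem their Jacobians are isogenous. The $a$-number nevertheless separates them.

\begin{corollary}\label{cor:compare}
Let $n\ge5$ be odd. Then $\an(G_n)<\an(X_n)$ if $q=2$ or $(q,n)=(3,5)$, and $\an(G_n)>\an(X_n)$ in all other cases. In particular, every isogeny over $\K$ between the Jacobians of the GGS and BM function fields has degree divisible by $p$.
\end{corollary}

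\begin{proof}
Subtracting the formulas of Theorems \ref{thm:X} and \ref{thm:G} gives
$$\an(G_n)-\an(X_n)=\frac{(p-1)q}{360p^2}\Bigl(\Gamma_0+\frac{q^{n-3}-1}{q^2-1}\,\Gamma_1\Bigr),$$
where
\begin{align*}
\Gamma_0&=-(12p^3+87p^2+57p-18)q+15p(p+1)(p+2),\\
\Gamma_1&=30p(p+1)q^4-(24p^3-6p^2+74p-16)q^3-(12p^3+57p^2-13p+2)q^2\\
&\qquad+(17p^3-58p^2+27p-18)q+5p(p^2+7p-6).
\end{align*}
The difference equals $-(2^{n-3}+2)/3$ for $q=2$, and $(3^{n-3}-33)/6$ for $q=3$. Since $\Gamma_0<0$, for $q\ge4$ it suffices to show that $\Gamma_0+\Gamma_1>0$. For $q=4$ this sum is $20160$. For $q\ge5$, the inequalities $2\le p\le q$ give
$$\Gamma_0+\Gamma_1>p^2q^3\Bigl(6(q+1)-12-\frac{57}q-\frac{160}{q^2}\Bigr)>0 .$$
Finally, an isogeny of degree prime to $p$ induces an isomorphism of $p$-torsion group schemes, and so preserves the $a$-number.
\end{proof}

The table lists the first values. The entries for even $q$ are included for comparison.
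$$
{\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc|ccc}
q&g(X_3)&\an(X_3)&g(X_4)&\an(X_4)&g(X_5)&\an(X_5)&\an(G_5)\\ \hline
2&10&4&24&8&46&14&12\\
3&99&37&324&102&963&289&285\\
4&456&110&1920&416&7656&1630&1686\\
5&1450&544&7500&2494&37450&12264&12440
\end{array}}
$$

\begin{remark}
For $p=2$ there is an independent check. By \cite[Proposition 5.1]{ATV}, the differential $dz$ of $G_n$ has divisor $(2g-2)P_\infty$, and the Weierstrass semigroup at $P_\infty$ is $\langle q^3,mq,m(q+1)\rangle$. The exact differentials are those of the form $f^2dz$, so $\an(G_n)$ is the number of elements of this semigroup smaller than $g$. Counting them gives the entries $4$, $12$, $110$ and $1686$ above.
\end{remark}

\begin{remark}
For $q=p$ the GK function field has $a$-number
$$\frac{p(p-1)(12p^3+7p^2-13p+22)}{60}.$$
Its ratio to the genus tends to $2/5$ as $p\to\infty$. If instead $p$ is fixed and $q\to\infty$, the ratio tends to $(p-1)/(2p)$, as it does for the Hermitian function field.
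\end{remark}

\end{document}
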